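\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bh}{{\bar h}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\pf}{\par\noindent{\bf Proof:} }
\newcommand{\epf}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\title{Teichm\"uller curves, Prym loci, and torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the primitive Teichm\"uller curves in the five Prym loci of genus
four and five that have one relative period. Four of these loci, among them the
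smallest Prym locus of genus five, contain no such curve. In the fifth, the
primitive Teichm\"uller curves are exactly those generated by eigenforms whose
two zeros differ by a point of order three. This completes the classification for
all Prym loci of dimension five. The proof expands the torsion condition at
a reducible cusp and needs no computer.
\end{abstract}
\maketitle

\section*{Introduction}

A holomorphic $1$-form $\omega$ on a compact Riemann surface $X$ generates a
{\em Teichm\"uller curve} if the $\GL_2^+(\RR)$-orbit of $(X,\omega)$ is closed.
One then calls $(X,\omega)$ a {\em Veech surface}. The curve is {\em primitive}
if $\omega$ is not pulled back from a surface of smaller genus. The pair
$(X,\omega)$ is a {\em Prym form} if $X$ has an involution $\rho$ with
$\rho^*\omega=-\omega$ whose Prym variety has dimension two. This forces
$2\le g(X)\le 5$. Prym forms with given orders of zeros make up a {\em Prym locus}.
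Its dimension is $4+k$, where $k$ is the number of pairs of zeros exchanged by
$\rho$, that is, the number of relative periods.

For $k=0$, McMullen (\cite{McM06a}) found infinitely many primitive
Teichm\"uller curves in each of the genera $2$, $3$ and $4$. There is no locus
with $k=0$ in genus five, and he asks in \cite{McM23} whether this genus has
infinitely many primitive Teichm\"uller curves at all.

For $k=1$ there are eight loci, and the classification was known for the three of
genus at most three. In genus two only the regular decagon occurs
(\cite{McM06b}). Lanneau and M\"oller (\cite{LaMo22}) excluded one locus of genus
three and reduced the other to a finite list of candidates, which Boulanger and
Freedman (\cite{BoFr24}) ruled out. These proofs solve equations in roots of
unity with the help of a computer. In genus four and five one has the general
finiteness theorems of \cite{LNW17} and \cite{EFW18}, which do not give lists.
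Moreover, Eskin, McMullen, Mukamel and Wright (\cite{EMMW20}) discovered an
infinite series of primitive Teichm\"uller curves, attached to quadrilaterals with
angles in the ratio $1:1:2:8$, which lies in a locus of genus four with $k=1$.

In this paper we settle the five remaining loci with $k=1$. We write
$\cP(d_1,\ldots,d_s)$ for the Prym locus on which $\omega^2$ descends to a
quadratic differential on $X/\rho$ with orders $d_1,\ldots,d_s$. A Veech surface
is {\em arithmetic} if it covers a torus.

\medskip
{\bf Theorem \ref{fixedzero}:} {\em All Veech surfaces in the genus four loci
$\cP(4,1,-1)$, $\cP(3,2,-1)$ and $\cP(2,1,1)$ are arithmetic.}

\medskip
{\bf Theorem \ref{genusfive}:} {\em The genus five locus
$\cP(8)\subset\Omega M_5(4,4)$ contains no primitive Teichm\"uller curve.}

\medskip
{\bf Theorem \ref{threethree}:} {\em A form in $\cP(6,-1,-1)\subset\Omega M_4(3,3)$
with zeros $Z,Z'$ generates a primitive Teichm\"uller curve if and only if it is an
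eigenform for real multiplication by a real quadratic field on the Prym
variety and $3Z\sim 3Z'$.}

\medskip
The curves in the last theorem are those of \cite{EMMW20}. What is new is that
there are no others. Our results do not cover the Prym loci with $k\geq2$, and
they do not answer McMullen's question for genus five as a whole.

We now describe the method. By a theorem of M\"oller (\cite{Mo06b}) the
difference of the exchanged zeros is a torsion section of the family of
Jacobians. It is customary to read this condition at a cusp where the two zeros
lie on the same component, so that it produces roots of unity (\cite{Mo08},
\cite{BHM16}, \cite{LaMo22}, \cite{Wi22}). We use only a cusp where they lie on
different components. There the stable form depends on one parameter, a ratio of
residues. We expand the relative period in the plumbing parameters
(\S\ref{expansion}). The constant term gives a multiplicative relation of the same
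kind as the cross-ratio equation of Bainbridge and M\"oller (\cite{BaMo12}). In
most cases it has no solution, as one sees by comparing valuations. In the other
cases the terms of order one and two give a contradiction, or a linear relation
between the plumbing parameters. This relation identifies the Veech surface as a
double cover, or as a member of the series of \cite{EMMW20}. At no point do we
need a bound on the torsion order or on the discriminant.

\section{Prym loci and Teichm\"uller curves}\label{prym}

The involution $\rho$ of a Prym form has $10-2g(X)$ fixed points. The loci with
$k=1$ and $g(X)\geq 4$ are the following. We denote the exchanged zeros by $Z$
and $Z'=\rho(Z)$, and their order by $m$.
\[
\begin{array}{l|c|c|l}
\text{locus}&g(X)&m&\text{orders of $\omega$ at the fixed points}\\ \hline
\cP(4,1,-1)&4&2&2,\ 0\\
\cP(3,2,-1)&4&1&4,\ 0\\
\cP(2,1,1)&4&1&2,\ 2\\
\cP(6,-1,-1)&4&3&0,\ 0\\
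\cP(8)&5&4&
\end{array}
\]

Let $(X,\omega)$ be a non-arithmetic Veech surface in one of these loci. Its trace
field $K$ is not $\QQ$ (\cite{GuJu00}). A subgroup of finite index of the affine
group commutes with $\rho$, and hence acts on the four-dimensional anti-invariant
part $H^1_-(X,\QQ)$ of the cohomology. Over $\CC$ this space contains the plane
$\LL$ spanned by $\omega$ and $\bar\omega$, and all its Galois conjugates.
Therefore $K$ is real quadratic and $H^1_-(X,\CC)=\LL\oplus\LL'$. We write
$x\mapsto x'$ for the conjugation of $K$, and $N$ for its norm.

We replace the Teichm\"uller curve by a finite unramified cover $C$ such that
there is a family of stable curves $\cX\to\overline C$ on which $\rho$ acts
and the zeros of $\omega$ are sections. We use the following results of
M\"oller (\cite{Mo06a}, \cite{Mo06b}).

\begin{Thm}\label{moeller}
{\rm (a)} The local systems $\LL$ and $\LL'$ are subvariations of Hodge structure.
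Thus $K$ acts on the family of Prym varieties up to isogeny, with eigenforms
$\omega$ and $\omega'$.

{\rm (b)} The difference of any two zeros of $\omega$ projects to a torsion
section of this family.
\end{Thm}

Let $\Sigma$ be the set of zeros. Part (b) means that there is a flat
$\QQ$-linear map
\begin{equation}\label{pi}
\pi:H_1(X,\Sigma;\QQ)\to H_1^-(X,\QQ)\qquad\text{with}\qquad
\int_\gamma\eta=\int_{\pi(\gamma)}\eta
\end{equation}
for all anti-invariant holomorphic forms $\eta$. Since $Z-Z'$ is anti-invariant,
it is torsion in the Jacobian itself.

Let $\cA\subset\cP(6,-1,-1)$ be the closed subvariety defined by $3Z\sim3Z'$.

\begin{Prop}\label{locusA}
{\rm (a)} The locus $\cA$ is irreducible of dimension four. It consists of the
members of genus four of the family
\begin{equation}\label{familyA}
y^3+(p_0+p_1w)\,y+(R-\varepsilon/R)(q_0+q_1w)=0,\qquad
\omega=\frac{\dd R}{R\,(3y^2+p_0+p_1w)},
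\end{equation}
where $w=R+\varepsilon/R$ and $\rho(R,y)=(\varepsilon/R,-y)$.

{\rm (b)} Every form in $\cA$ which is an eigenform for a real quadratic field
generates a primitive Teichm\"uller curve.
\end{Prop}

\pf Let $R$ have divisor $3Z'-3Z$. Then $\rho^*R=\varepsilon/R$, and rescaling
$R$ changes $\varepsilon$ into any non-zero value. The forms $\omega$ and
$w\omega$ are anti-invariant. The invariant forms are spanned by
$(R-\varepsilon/R)\omega$ and a form $y\omega$, and we may suppose that $y$ has
poles of order at most two. The function $y$ is anti-invariant and does not lie in
$\CC(R)$. The coefficients of its characteristic polynomial over $\CC(R)$ are
Laurent polynomials with poles of order at most $0$, $1$ and $2$. They are
anti-invariant, invariant and anti-invariant, respectively. This is
(\ref{familyA}). Conversely, the Newton polygon shows that a general member of
(\ref{familyA}) has genus four, and that $\omega$ vanishes to order three above
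$R=0$ and $R=\infty$. For $\varepsilon=1$, the pair $(X,\omega)$ determines the
four coefficients up to finitely many choices. This proves (a).

On $\cA$ the relative period is a rational combination of absolute periods. Hence
$\cA$ is locally a rational hyperplane in the period coordinates of
$\cP(6,-1,-1)$. It follows that $\cA$ is $\GL_2^+(\RR)$-invariant, and that the
absolute periods are coordinates on it. The eigenforms for a given quadratic order
form a closed invariant set (\cite{McM06a}), which meets $\cA$ in dimension
two. Their orbits are therefore closed. Such a form does not cover a torus. If
it were not primitive, it would be a double cover of a surface of genus two,
ramified at $Z$ and $Z'$. The deck transformation would send $R$ to $-R$, hence
$w\omega$ to $-w\omega$. But it acts trivially on $\LL$, and so also on $\LL'$.
\epf

The members with $p_0=p_1=0$ are the cyclic covers of type $(1,1,2,8)$, and $\cA$
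is the locus attached to this type in \cite{EMMW20}. Its invariance and its
Teichm\"uller curves are due to these authors. We have included a proof because we
need the equation.

\section{Cusps which separate the zeros}\label{cusps}

A cusp of $C$ corresponds to a decomposition of $X$ into cylinders. The stable
fiber $X_0$ is obtained by replacing each cylinder by two half-infinite ones. Every
component of $X_0$ contains a zero of $\omega$. We call the cusp {\em separating}
if $Z$ and $Z'$ lie on different components.

\begin{Lemma}\label{separating}
There is a separating cusp.
\end{Lemma}

\pf On the minimal resolution of $\cX$ a positive multiple of $Z-Z'$ is linearly
equivalent to a vertical divisor $D$. If no cusp is separating, then $Z-Z'$ has
degree zero on every component of every fiber. Hence $(Z-Z')\cdot D=0$, and
$(Z-Z')^2=0$. However, the sections $Z$ and $Z'$ are disjoint, and by adjunction
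both have self-intersection $-\deg(\LL^{1,0})/(m+1)<0$.
\epf

From now on we fix a separating cusp. A node $e$ of $X_0$ has two branches, which
we denote by $h$ and $\bh$. Let $r_h=-r_\bh\neq0$ be the residue of $\omega$ at
$h$. The local monodromy is a multitwist in the core curves. It is a non-trivial
unipotent on both $\LL$ and $\LL'$. Hence the images of the core curves span a
$K$-line in $H_1^-(X,\QQ)\cong K^2$. We scale the eigenforms such that the $r_h$
lie in $K$ and such that $\omega'$ has residues $r_h'$. The $r_h$ span $K$ over
$\QQ$. Since the $K$-line is Lagrangian, the normalization of $X_0$ carries no
anti-invariant holomorphic form.

It follows that the component $U$ containing $Z$ is rational, and so is
$U'=\rho(U)$. The only zero on $U$ is $Z$, so that $U$ carries $m+2$ branches. Any
further component contains a fixed zero and is invariant. It has the same genus as
its quotient, and is therefore rational with two fixed points. These are not
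nodes, since $\rho$ negates residues. Thus there is exactly one further component
$W$ for the first three loci of the table, and none for the last two.

A branch $h$ on $U$ has one of the following types.
\begin{itemize}
\item[(F)] $\bh=\rho(h)$.
\item[(C)] $\bh=\rho(k)$ for another branch $k$ on $U$. Then $r_k=r_h$, and the
pair $\{h,k\}$ accounts for two nodes, which are exchanged by $\rho$.
\item[(L)] $\bh$ lies on $U$.
\item[(W)] $\bh$ lies on $W$.
\end{itemize}
We describe $U$ by a word in these letters, where C and L stand for a pair of
branches. A node fixed by $\rho$ comes from an invariant cylinder, which contains
two fixed points. Hence there is exactly one such node for $\cP(6,-1,-1)$, and
there is none for the other loci.

On each component we choose a coordinate $x$ such that $x=\infty$ is a zero of
$\omega$. On $U'$ we take the coordinate transported from $U$, and on $W$ we
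require $\rho(x)=-x$. Let $x_h$ be the position of the branch $h$. On each
component $\omega=\sum_h r_h\,\dd x/(x-x_h)$, and this form vanishes to order at
least $m$ at infinity if and only if
\begin{equation}\label{moments}
\sum_h r_hx_h^j=0\qquad\text{for }0\le j\le m.
\end{equation}
The notation $k\sim h$ means that $k\neq h$ is a branch on the same component as
$h$.

Let $\xi_h=x-x_h+\cdots$ be the local coordinate in which
$\omega=r_h\,\dd\xi_h/\xi_h$. For small $t=(t_e)$ we define $X_t$ by the plumbing
$\xi_h\xi_\bh=t_e$. The form $\omega$ extends to $X_t$ unchanged, and $t$ records
the heights and twists of the cylinders. We only consider those $t$ to which
$\rho$ extends, so that exchanged nodes share one parameter. Since the moduli of
the cylinders are commensurable (\cite{Ve89}), the Teichm\"uller curve is given
near the cusp by
\begin{equation}\label{germ}
t_e=\kappa_e\,q^{n_e},\qquad \kappa_e\in\CC^*,\quad n_e\in\ZZ_{>0}.
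\end{equation}

\section{The torsion condition near a cusp}\label{expansion}

Let $\eta$ be a stable form on $X_0$ with residues $\eta_h$. Let $\eta_t$ be the
holomorphic form on $X_t$ with periods $2\pi i\eta_h$ along the core curves. It
depends holomorphically on $t$. On the cylinder $e$ we write
\[
\eta_t=\Big(\eta_h+\sum_{j\ge1}a_{h,j}(t)\,\xi_h^j\Big)\frac{\dd\xi_h}{\xi_h}
+\Big(\sum_{j\ge1}a_{\bh,j}(t)\,\xi_\bh^j\Big)\frac{\dd\xi_\bh}{\xi_\bh}.
\]
Let $\delta_h=-\delta_\bh$ be a path through this cylinder, from the point
$\infty$ on the component of $h$ to the point $\infty$ on the component of $\bh$.
A {\em chain} is a sum $\gamma=\sum_e\gamma_h\delta_h$ with rational coefficients
$\gamma_h=-\gamma_\bh$. On each component we associate to it the form
\[
\Gamma=\sum_k\frac{\gamma_k\,\dd x}{x-x_k}
=\Big(\gamma_h+\sum_{j\ge1}g_{h,j}\,\xi_h^j\Big)\frac{\dd\xi_h}{\xi_h}.
\]
If $\omega$ has no finite zero on the component, then $\dd x/\omega$ is a constant
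multiple of $\prod_k(x-x_k)$, and
\begin{equation}\label{gone}
g_{h,1}=r_h\,\frac{\dd(\Gamma/\omega)}{\dd x}(x_h)
=\sum_{k\sim h}\frac{\gamma_h+\gamma_k}{x_h-x_k}.
\end{equation}
The following lemma is a case of the classical variational formulas
(\cite{Fa73}, \cite{HuNo20}).

\begin{Lemma}\label{periods}
For suitable branches of the logarithm we have
\[
\int_\gamma\eta_t=\sum_e\gamma_h\Big(\eta_h\log t_e
+\sum_{k\sim h}\eta_k\log(x_h-x_k)-\sum_{k\sim\bh}\eta_k\log(x_\bh-x_k)\Big)
-\Theta_{\gamma,\eta}(t),
\]
where the holomorphic function
\begin{equation}\label{Theta}
\Theta_{\gamma,\eta}(t)=\sum_h\sum_{j\ge1}\frac1j\,g_{h,j}\,a_{\bh,j}(t)\,t_e^j
\end{equation}
is a sum over all branches. For $\eta=\omega$ it vanishes identically.
\end{Lemma}

\pf On each component, outside small discs around the nodes, we have
$\eta_t-\eta=\dd\varphi$ for a function $\varphi$ with $\varphi(\infty)=0$. The
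principal part of its Laurent series in $\xi_h$ is
$\sum_ja_{\bh,j}t_e^j\xi_h^{-j}/j$. Let $\varphi_h$ be the constant term.
Comparing the two primitives of $\eta_t$ on the cylinder shows that
$\int_{\delta_h}\eta_t$ is the bracket in the statement plus
$\varphi_h-\varphi_\bh$. The residue theorem for $\varphi\Gamma$ gives
$\sum_h\gamma_h\varphi_h=-\Theta_{\gamma,\eta}$. For $\eta=\omega$ all $a_{h,j}$
are zero.
\epf

We note for later use that
\begin{equation}\label{phi}
\varphi=\sum_h\frac{t_e\,a_{\bh,1}(0)}{x-x_h}+O(|t|^2),
\end{equation}
and that $a_{h,1}(0)=(\eta/\dd x)(x_h)$ if $\eta_h=0$.

Let $V=\CC^*\otimes\QQ\cong\CC/2\pi i\QQ$, and write $[z]\in V$ for the class of
$z\in\CC^*$. We use the sign $\equiv$ for congruence in $K\otimes_\QQ V$ modulo
$1\otimes V$. Put
\[
\lambda_h=\sum_{k\sim h}\frac{r_k}{r_h}\,[x_h-x_k]\in K\otimes_\QQ V.
\]
For a branch $h$ on $U$ we have $\lambda_{\rho(h)}=\lambda_h$.

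\begin{Prop}\label{twoequations}
{\rm (a)} There is an element $\tau\in K\otimes_\QQ V$ such that
\begin{equation}\label{constant}
\lambda_h+\lambda_\bh\equiv n_e\tau\qquad\text{for every node }e=\{h,\bh\}.
\end{equation}

{\rm (b)} Let $\gamma$ be a chain with $\sum_en_e\gamma_hr_h=0$, and let $\eta$ be
anti-invariant. Then $\Theta_{\gamma,\eta}$ vanishes along the curve
{\rm(\ref{germ})}.
\end{Prop}

\pf Choose a $K$-basis $A,B$ of $H_1^-(X,\QQ)$, where $A$ lies on the line spanned
by the core curves and both eigenforms have period $2\pi i$ on $A$. Write
$\pi(\delta_h)=\alpha_hA+\beta_hB$. By (\ref{pi}) we have
\begin{equation}\label{conjperiods}
\int_{\delta_h}\omega=2\pi i\,\alpha_h+\beta_h\int_B\omega,\qquad
\int_{\delta_h}\omega'=2\pi i\,\alpha'_h+\beta'_h\int_B\omega'.
\end{equation}
By Lemma \ref{periods} the first integral is $n_er_h\log q+O(1)$. Hence we may
scale $B$ such that $\beta_h=n_er_h$ for all $h$. Then $\int_B\omega-\log q$ and
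$\int_B\omega'-\log q$ converge for $q\to0$. Their limits define an element
$\tilde\tau$ of $\CC^2=K\otimes_\QQ\CC$. The constant terms of
(\ref{conjperiods}) give the identity
\[
r_h\otimes\log\kappa_e+\sum_{k\sim h}r_k\otimes\log(x_h-x_k)
-\sum_{k\sim\bh}r_k\otimes\log(x_\bh-x_k)=\alpha_h\otimes2\pi i+n_er_h\tilde\tau.
\]
We pass to $K\otimes V$ and divide by $r_h$ to obtain (a).

Under the hypothesis of (b), equation (\ref{conjperiods}) shows that
$\int_\gamma\omega$ and $\int_\gamma\omega'$ are constant along the curve. The form
$\eta_t$ is a constant linear combination of the two eigenforms. In particular
$\sum_en_e\gamma_h\eta_h=0$, and the terms with $\log q$ in Lemma \ref{periods}
cancel. Hence $\Theta_{\gamma,\eta}$ is constant along the curve. It is zero at
$q=0$.
\epf

\subsection{Three residues with sum zero}
Several types of cusps lead to the same form of (\ref{constant}). Let
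$r_1,r_2,r_3$ span $K$ and have sum zero. In the sequel $(i,j,k)$ is a cyclic
permutation of $(1,2,3)$. We say that $(A_1,A_2,A_3)\in(K^*)^3$ is {\em balanced}
with weights $\nu_i\in\QQ_{>0}$ if there is a $\tau$ such that
\[
\frac{r_j}{r_i}\,[A_k/A_j]\equiv\nu_i\tau\qquad\text{for }i=1,2,3.
\]
The left hand side is congruent to $(r_j[A_k]+r_k[A_j])/r_i$.

\begin{Lemma}\label{balanced}
Let $(A_1,A_2,A_3)$ be balanced. Then $[A_k/A_j]=\nu_iN(r_i)\,u$ for some $u\in V$
independent of $i$. Suppose that $v$ is a finite place of $K$ at which the
$v(A_i)$ are not all equal.
\begin{itemize}
\item[(a)] The $v(A_i)$ are pairwise distinct.
\item[(b)] If $v(A_1)+v(A_2)=2v(A_3)$, then $A_1A_2=\pm A_3^2$.
\end{itemize}
\end{Lemma}

\pf The space $K/\QQ$ has dimension one, and $x\mapsto x-x'$ is injective on it.
This map sends $r_j/r_i$ to $(r_jr_i'-r_j'r_i)/N(r_i)$, where the numerator is
non-zero and independent of $i$. This proves the first statement. The three classes
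$[A_k/A_j]$ are thus non-zero rational multiples of $u$, and $v(u)\neq0$ by
hypothesis. Hence every linear relation between their valuations holds between the
classes themselves.
\epf

When we use this lemma at a place $v$, we always normalize the valuations of
homogeneous expressions in the $r_i$ such that $\min_iv(r_i)=0$. Then at most one
$r_i$ is not a unit.

\begin{Lemma}\label{nosolution}
Put $c_i=r_j-r_k$. The triple $A_i=r_i^2/c_i$ is not balanced.
\end{Lemma}

\pf Suppose that it is, and let $v$ be a finite place. If all $r_i$ are units,
then two of the $v(A_i)$ agree, because $\sum c_i=0$. If $v(r_1)>0$, say, then
$v(A_2)=v(A_3)=0$. By Lemma \ref{balanced}.(a), all $v(A_i)$ agree in both cases.
Therefore
\begin{equation}\label{norms}
|N(c_i)|/N(r_i)^2\quad\text{is independent of }i.
\end{equation}
In the second case we obtain $v(r_1+2r_2)=v(c_1)=2v(r_1)$, and so $v(r_1)=v(2)$.
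The second case must occur at every place with residue field $\mathbb F_2$. Up to
order and a common factor, the norms of the $r_i$ are therefore among the
following triples. The second row is computed from
$N(c_i)=2N(r_j)+2N(r_k)-N(r_i)$.
\[
\begin{array}{c|cccccccc}
N(r_i)&1,1,1&1,1,-1&4,1,1&4,1,-1&-4,1,1&2,2,1&2,2,-1&2,-2,1\\ \hline
N(c_i)&3,3,3&-1,-1,5&0,9,9&-4,5,11&8,-7,-7&4,4,7&0,0,9&-4,8,-1
\end{array}
\]
Only the first column satisfies (\ref{norms}). There the norm form is definite,
whereas $K$ is real.
\epf

We will use the following remark twice. Suppose that $s_1,s_2,s_3\in\CC$ are not
all equal and that $\sum r_is_i=0$. Then the $s_i$ are distinct, and $r_i$ is
proportional to $1/(s_i-s_j)(s_i-s_k)$. Writing $e_1,e_2$ for their elementary
symmetric functions, we get
\begin{equation}\label{lagrange}
\sum r_is_i^2\neq0,\qquad \sum r_is_i^3=e_1\sum r_is_i^2,\qquad
\sum r_is_i^4=(e_1^2-e_2)\sum r_is_i^2.
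\end{equation}
If $e_1=0$, then $s_i$ is proportional to $c_i$, and $s_j-s_k$ to $r_i$.

\section{The loci with a fixed zero}\label{fixed}

\begin{Thm}\label{fixedzero}
All Veech surfaces in $\cP(4,1,-1)$, $\cP(3,2,-1)$ and $\cP(2,1,1)$ are arithmetic.
\end{Thm}

By Lemma \ref{separating} it suffices to exclude all separating cusps. The branches
on $W$ come in pairs $\pm s_i$ with opposite residues. If one branch of a pair is
joined to $U$, then the other is joined to $U'$.

\subsection{The loci $\cP(3,2,-1)$ and $\cP(2,1,1)$}
The component $U$ has three branches and $W$ has six. Let $b_i$ be the residue at
$s_i$. The zeros of $\omega$ on $W$ give
\begin{equation}\label{Wsix}
\sum b_is_i=0,\qquad\text{and}\qquad
\sum b_is_i^3=0\quad\text{or}\quad\sum b_i/s_i=0,
\end{equation}
for the first or the second locus, respectively. Since $X_0$ is connected and no
residue is zero, the type of $U$ is WWW or WC.

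{\em Type WWW.} Let $r_1,r_2,r_3$ be the residues on $U$, so that $b_i=-r_i$. As
$\sum b_i=0$ and the $s_i$ are distinct, (\ref{Wsix}) has no solution for
$\cP(2,1,1)$. For $\cP(3,2,-1)$, equation (\ref{lagrange}) allows us to take
$s_i=c_i$. Then $(s_i-s_j)/(s_i+s_j)=3r_k/c_k$. On $U$, equation (\ref{moments})
shows that $x_i-x_j$ is proportional to $r_k$. Hence (\ref{constant}) says that
$(r_i^2/c_i)$ is balanced. This contradicts Lemma \ref{nosolution}.

{\em Type WC.} We scale the residues on $U$ to be $-2,1,1$. Then
$\lambda_h\equiv0$ for all branches on $U$, and (\ref{constant}) at a node of type
C gives $\tau\equiv0$. We may suppose that $s_1=1$ is joined to $U$ and that $s_2$
is joined to $s_3$. The residues are $(b_1,b_2,b_3)=(2,a,-a)$ with $a\notin\QQ$.
Put $d=s_2-s_3$ and $p=s_2s_3$. By (\ref{Wsix}) we have $d=-2/a$, and
$p=(1-d^2)/3$ or $p=-1$. Equation (\ref{constant}) at $s_1$ says that
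\[
\frac{(1-s_2)(1+s_3)}{(1+s_2)(1-s_3)}=\frac{1-p-d}{1-p+d}
\]
is a root of unity. This is impossible, since $d$ and $1-p$ are real and non-zero.

\subsection{The locus $\cP(4,1,-1)$}
Both $U$ and $W$ have four branches. No node is fixed, so both pairs of branches on
$W$ are joined to $U\cup U'$. Let $x_1,x_2\in U$ be joined to $s_1,s_2$, and let
$r_1,r_2$ be the residues at $x_1,x_2$. By (\ref{moments}) we may take
$(s_1,s_2)=(r_2,-r_1)$. Since $s_1\neq s_2$, the number $r_3=-r_1-r_2$ is not
zero. Hence the other two branches on $U$ form a pair of type C, with residue
$r_3/2$. Solving (\ref{moments}) we find
\[
x_1=r_2,\qquad x_2=-r_1,\qquad x_\pm=\pm s,\qquad\text{where } s^2=r_1r_2.
\]
Put $\Delta=r_1-r_2$. Equation (\ref{constant}) at $x_1$ and at $x_\pm$ reads
\[
\frac{r_2}{r_1}\Big([r_3]-\frac12[r_2\Delta]+[r_3/\Delta]\Big)\equiv n_1\tau,
\qquad \frac{2r_1}{r_3}\,[r_2/r_1]\equiv n_C\tau,
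\]
and the equation at $x_2$ is symmetric to the first. Thus
$(r_1\Delta^3,\,r_2\Delta^3,\,r_3^4)$ is balanced with weights
$(2n_1,2n_2,n_C/2)$.

We apply Lemma \ref{balanced}.(a) at a finite place $v$. It shows first that $r_1$
and $r_2$ are units, and then that $3v(\Delta)=4v(r_3)$. Suppose that this number
is positive. Since $\Delta+r_3=-2r_2$, we get $v(r_3)=v(2)$ and
$v(\Delta)=4v(2)/3$, which is impossible in a quadratic field. Hence $z=r_1/r_2$
and $z\pm1$ are units of $K$. From $N(z+1)+N(z-1)=2N(z)+2$ we deduce that $z$ has
norm $-1$ and trace $\pm1$. After exchanging the indices if necessary,
$z=\pm(1+\sqrt5)/2$. The first statement of Lemma \ref{balanced} now gives
\[
(n_1:n_2:n_C)=(11:10:4)\quad\text{or}\quad(10:11:4).
\]
In both cases $n_C$ is strictly smaller than $n_1$ and $n_2$.

Let $\gamma$ be the anti-invariant chain with coefficients $\gamma_1=1/n_1$,
$\gamma_2=1/n_2$ and $\gamma_\pm=\gamma_C=2/n_C$ on $U$. It satisfies the
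hypothesis of Proposition \ref{twoequations}.(b). Let $\eta$ be the anti-invariant
form with residues $1,-1,0,0$ at $x_1,x_2,x_\pm$. Then
$a_{\pm,1}(0)=\mp r_3/(s\Delta)$. The coefficient of $t_C$ in
$\Theta_{\gamma,\eta}$ is therefore a non-zero multiple of $g_{+,1}-g_{-,1}$. By
(\ref{gone}),
\[
g_{+,1}-g_{-,1}=\frac{2}{s\Delta}
\big((2\gamma_C+\gamma_1)r_1-(2\gamma_C+\gamma_2)r_2\big).
\]
This is not zero, since $r_1/r_2$ is irrational. No other monomial in $t$ has order
$n_C$ in $q$. We obtain a contradiction to Proposition \ref{twoequations}.(b), and
Theorem \ref{fixedzero} is proved.
\epf

\section{Genus five}\label{five}

\begin{Thm}\label{genusfive}
Every non-arithmetic Veech surface in $\cP(8)$ is an unramified double cover of a
translation surface of genus three. In particular, $\cP(8)$ contains no primitive
Teichm\"uller curve.
\end{Thm}

\pf At a separating cusp we have $X_0=U\cup U'$, and $U$ has six branches. Since no
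residue is zero, the type of $U$ is CCC or CCL.

{\em Type CCC.} Let the $i$th pair consist of the roots of $Q_i=(x-s_i)^2-D_i$, and
let $r_i$ be its residue. Equation (\ref{moments}) says that $\sum r_i=0$ and
\[
\sum r_is_i=\sum r_i(s_i^2+D_i)=\sum r_i(s_i^3+3s_iD_i)
=\sum r_i(s_i^4+6s_i^2D_i+D_i^2)=0.
\]
We translate such that $\sum s_i=0$. If all $s_i$ were zero, we would have
$\sum r_iD_i^j=0$ for $j=0,1,2$ with distinct $D_i$, which is impossible. Hence
(\ref{lagrange}) applies, and we may take $s_i=c_i$. The second equation gives
$s_i^2+D_i=\alpha s_i+\beta$ for some constants $\alpha,\beta$. The third gives
$\alpha=0$, and the fourth $\beta=-e_2$. Thus $D_i=-c_jc_k$. The resultant of $Q_i$
and $Q_j$ is
\[
\big((c_i-c_j)^2-D_i-D_j\big)^2-4D_iD_j=-4c_ic_j(c_i-c_j)^2
=-36\,c_1c_2c_3\,\frac{r_k^2}{c_k}.
\]
At a node of the $i$th pair the left hand side of (\ref{constant}) is congruent to
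\[
\big(r_j\,[{\rm Res}(Q_i,Q_j)]+r_k\,[{\rm Res}(Q_i,Q_k)]\big)/r_i.
\]
Hence $(r_i^2/c_i)$ is balanced, which contradicts Lemma \ref{nosolution}.

{\em Type CCL.} We place the pair of type L at $x=\pm1$, with residues $\pm a$. The
pairs of type C are the roots of monic quadratic polynomials $Q_\pm$, with residues
$\pm1$. Then $a\notin\QQ$. Equation (\ref{moments}) is equivalent to
\[
\frac{Q_+}{Q_-}=\Big(\frac{x+1}{x-1}\Big)^a+O(x^{-5}).
\]
This Pad\'e problem has at most one solution in coprime polynomials, and one checks
that it is
\[
Q_\pm=x^2\pm ax+b,\qquad b=(a^2-1)/3.
\]
Let $t_\pm$ and $t_L$ be the plumbing parameters. Equation (\ref{constant}) at the
nodes of type C gives
\[
n_+\tau\equiv a\Big[\frac{(a+1)(a+2)}{(a-1)(a-2)}\Big]\equiv n_-\tau.
\]
The real number in the bracket is not $\pm1$. Hence $n_+=n_-$.

Let $\gamma$ be the sum of the four paths $\delta_h$ from $Z$ to $Z'$, and let
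$\eta$ be the anti-invariant form which equals $2\,\dd x/(x^2-1)$ on $U$. By
Proposition \ref{twoequations}.(b), the function $\Theta=\Theta_{\gamma,\eta}$
vanishes along the Teichm\"uller curve. The map $\iota:x\mapsto-x$ on $U$ and $U'$
identifies the surfaces with parameters $(t_+,t_-,t_L)$ and $(t_-,t_+,t_L)$. It
preserves $\Gamma$, and negates $\omega$ and $\eta$. Therefore $\Theta$ changes
sign when we exchange $t_+$ and $t_-$, and
\[
\Theta=(t_+-t_-)\,\Psi
\]
for a holomorphic function $\Psi$.

We claim that $\Psi(0)\neq0$. This number is the coefficient of $t_+$ in $\Theta$.
On $U$ the function $\Gamma/\omega$ is a constant multiple of
\[
G=(x^2-1)\,\frac{\dd(Q_+Q_-)}{\dd x}=(x^2-1)\big(4x^3-2(b+1)x\big).
\]
Let $x_1,x_2$ be the roots of $Q_+$. They satisfy $x_1^2+x_2^2=b+1$ and
$x_1^2x_2^2=b^2$. By (\ref{gone}) and (\ref{Theta}), $\Psi(0)$ is a non-zero
multiple of
\[
\sum_{i=1,2}(x_i^2-1)\,\frac{\dd G}{\dd x}(x_i)=-2(b-1)(17b^2-1).
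\]
If $b=1$, then $a=\pm2$ is rational. If $17b^2=1$, then $K=\QQ(\sqrt{17})$ and
$N(a)^2=N(1+3b)=8/17$, which is absurd. This proves the claim.

It follows that $t_+=t_-$ along the Teichm\"uller curve. Hence $\iota$ is an
automorphism of the smooth fibers near the cusp. The involution $\iota\rho$
preserves $\omega$ and exchanges its two zeros. It has therefore no fixed points,
and $\omega$ descends to the quotient, which has genus three.
\epf

\section{Two zeros of order three}\label{three}

\begin{Thm}\label{threethree}
A form in $\cP(6,-1,-1)$ generates a primitive Teichm\"uller curve if and only if
it lies in $\cA$ and is an eigenform for a real quadratic field.
\end{Thm}

One implication is Proposition \ref{locusA}.(b). For the other, consider a
separating cusp of a primitive Teichm\"uller curve. We have $X_0=U\cup U'$, and $U$
has five branches. Its type is FCC or FCL.

\subsection{Type FCC does not occur}
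We place the branch of type F at $x=0$. Let the two pairs be the roots of
$Q_i=x^2-s_ix+p_i$, with residues $r_i$, for $i=1,2$. The residue at $0$ is $2r_3$,
where $r_3=-r_1-r_2$. By (\ref{moments}) we have $r_1s_1+r_2s_2=0$.

Suppose that $s_1=s_2=0$. The map $x\mapsto-x$ on $U$ and $U'$ then preserves
$\omega$. It exchanges nodes with the same plumbing parameter, and negates both
local coordinates at the node of type F. Hence it extends to all $X_t$, and the
Teichm\"uller curve is not primitive.

We may therefore take $(s_1,s_2)=(r_2,-r_1)$. Put $\alpha=2r_1+r_2$ and
$\beta=r_1+2r_2$. The remaining two equations (\ref{moments}) give
\[
p_1=\frac{r_2\beta}{6},\qquad p_2=\frac{r_1\alpha}{6},\qquad
{\rm Res}(Q_1,Q_2)=\frac{r_3^2\alpha\beta}{18}.
\]
Equation (\ref{constant}) for the first pair and for the node of type F reads
\[
\frac{r_2}{r_1}\,[{\rm Res}(Q_1,Q_2)/p_1^2]\equiv n_1\tau,\qquad
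\frac{r_1}{r_3}\,[p_1/p_2]\equiv n_F\tau,
\]
and the second pair is symmetric to the first. Thus
\[
(A_1,A_2,A_3)=(r_1^2\alpha^2,\ r_2^2\beta^2,\ 2r_3^2\alpha\beta)
\]
is balanced. The relation $A_1A_2=\pm A_3^2$ would give $r_1r_2=\pm2r_3^2$, that is,
$2r_1^2+3r_1r_2+2r_2^2=0$ or $\alpha\beta=0$. Both are impossible. By Lemma
\ref{balanced}, the three valuations $v(A_i)$ therefore agree as soon as two of them
agree, and also as soon as $v(A_3)$ is the mean of the other two.

Let $v$ be a place not dividing $2$. If some $r_i$ is not a unit, then $\alpha$ and
$\beta$ are units, and exactly two of the $v(A_i)$ agree. Hence all $r_i$ are units.
Now $v(A_3)$ is the mean, and so $v(\alpha)=v(\beta)$.

Let $v$ divide $2$, normalized by $v(2)=1$. If $r_1$ and $r_2$ are both units, then
$v(A_1)=v(A_2)=0<v(A_3)$, which is excluded. We may thus suppose that
$\ell=v(r_1)>0$. The valuations of the $A_i$ are
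\[
2\ell,\qquad 2v(\beta),\qquad 1+v(\beta).
\]
For $\ell\neq1$ we have $v(\beta)=\min(\ell,1)$, and exactly two of them agree.
Hence $\ell=1$. The third is then the mean, and so $v(\beta)=1$. This means that
$r_1/2$, $r_2$ and their sum are units. The residue field is therefore not
$\mathbb F_2$, and $2$ is inert in $K$.

Put $z=2r_2/r_1$. We have shown that $z$ and $z+2$ are units of $K$, and that $z+1$
and $z+4$ generate the same ideal, which is prime to $2$. The norm
$N(z+1)=(N(z)+N(z+2))/2-1$ is odd. Hence $N(z)=-N(z+2)$ and $N(z+1)=-1$. But then
\[
N(z+4)=8+2N(z+2)-N(z)\in\{5,11\},
\]
which is a contradiction.

\subsection{Type FCL}
We place the pair of type L at $x=\pm1$, with residues $\pm a$. The branch $x_0$ of
type F has residue $-2$, and the pair $x_\pm$ of type C has residue $1$. Then
$a\notin\QQ$. Write $Q=(x-x_+)(x-x_-)=(x-c)^2-D$. Equation (\ref{moments}) is
equivalent to
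\begin{equation}\label{conic}
x_0=a+c,\qquad D=a(a+2c),\qquad a^2-3c^2=1.
\end{equation}
We deduce that
\[
Q(x_0)=-2ac,\qquad x_0^2-1=2c(a+2c),\qquad Q(\pm1)=-2c(x_0\pm1).
\]
Put $P=[(x_0+1)/(x_0-1)]$. The three equations (\ref{constant}) are
\begin{equation}\label{FCL}
aP\equiv n_F\tau,\qquad aP\equiv n_C\tau,\qquad (3/a)P\equiv n_L\tau.
\end{equation}
By (\ref{conic}), $c$ is real or purely imaginary, and $x_0$ has non-zero real
part. Hence $P\neq0$, and $n_F=n_C$.

Let $\gamma$ be the sum of the three paths $\delta_h$ from $Z$ to $Z'$. Let $\eta$ be
the anti-invariant form which equals $2\,\dd x/(x^2-1)$ on $U$. By Proposition
\ref{twoequations}.(b), $\Theta=\Theta_{\gamma,\eta}$ vanishes along the
Teichm\"uller curve. With $R=(x-x_0)Q$ we have on $U$
\[
\Gamma=\frac{\dd R}{R},\qquad
\omega={\rm const}\cdot\frac{\dd x}{(x^2-1)R},\qquad
\eta={\rm const}\cdot R\,\omega .
\]
We write $R_x=\dd R/\dd x$, and rescale the plumbing parameters by
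\[
\varepsilon_F=R_x(x_0)^2\,t_F,\qquad \varepsilon_C=R_x(x_+)R_x(x_-)\,t_C.
\]

\begin{Lemma}\label{branch}
If $\varepsilon_F=\varepsilon_C$ and all plumbing parameters are small and non-zero,
then $(X_t,\omega)$ lies in $\cA$ and $\Theta(t)=0$.
\end{Lemma}

\pf We allow $(a,c)$ to vary in a small open subset of the complex conic
(\ref{conic}). The forms in $\cP(6,-1,-1)$ close to $(X_0,\omega)$ are then
parametrized, up to scale, by $a,t_F,t_C,t_L$.

For each such $(a,c)$ put $y=x^2-x_0^2$. Both $R$ and $y$ take the same value at
$x=1$ and $x=-1$. By (\ref{conic}), the values of $y$ at the roots of $R$ are $0$
and two opposite numbers. The characteristic polynomial of $y$ over $\CC[R]$
therefore has the form
\[
y^3+(p_0+p_1R)\,y+R\,(q_0+q_1R).
\]
It defines the nodal cubic $U$, and the form in (\ref{familyA}) restricts to a
multiple of $\omega$ on it. With these coefficients, the family (\ref{familyA})
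tends to our stable form as $\varepsilon\to0$. Since $R\cdot\rho^*R=\varepsilon$,
both $\varepsilon_F$ and $\varepsilon_C$ are asymptotic to $\varepsilon$.

Varying the coefficients and $\varepsilon$, we obtain a three-dimensional branch of
the projectivization of $\cA$. On this branch, $\gamma$ is the preimage under $R$
of a path from $\infty$ to $0$, up to core curves. By Abel's theorem, the period of
any holomorphic form along $\gamma$ equals its period along a fixed integral
combination of core curves. On the other hand, Lemma \ref{periods} gives
\[
\int_\gamma\omega=2\log(\varepsilon_C/\varepsilon_F)
\quad\bmod\ 2\pi i(\QQ+\QQ a).
\]
Hence $\varepsilon_C/\varepsilon_F$ depends only on $a$ along the branch. Letting
$\varepsilon\to0$, we see that it equals $1$. Comparing dimensions, we conclude that
the branch is the hypersurface $\varepsilon_F=\varepsilon_C$. Finally, the period
$\int_\gamma\eta_t$ is constant on this hypersurface, and $\eta$ has no residue at
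the nodes which $\gamma$ crosses. By Lemma \ref{periods}, $\Theta$ depends only on
$a$ there. It vanishes at $t=0$.
\epf

By the lemma we may write $\Theta=(\varepsilon_F-\varepsilon_C)\Psi$ with $\Psi$
holomorphic. To prove Theorem \ref{threethree}, it remains to show that $\Psi$ does
not vanish identically along the Teichm\"uller curve.

The number $\Psi(0)$ is the coefficient of $\varepsilon_F$ in $\Theta$. By
(\ref{Theta}) and (\ref{gone}), it is a non-zero multiple of
\[
g_{0,1}=\frac{2x_0}{x_0^2-1}+\frac{4(x_0-c)}{Q(x_0)}=-\frac{a+3c}{c\,(a+2c)}.
\]
Thus we are done unless $a=-3c$.

Suppose that $a=-3c$. Then $a^2=3/2$, and (\ref{FCL}) gives $n_L=2n_C$. Moreover,
\[
R_x=3x^2-1,\qquad c^2=1/6,\qquad x_0=-2c,\qquad x_\pm=c\,(1\pm\sqrt3).
\]
We examine the terms of order two in (\ref{Theta}). Since $\dd R/R=\Gamma$ and
$\eta/\omega$ is a multiple of $R$, we have $a_{0,2}(0)=a_{0,1}(0)\,g_{0,1}=0$.
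Together with $g_{0,1}=0$, this shows that $\Theta$ contains no term $t_F^2$.
Hence $\Psi$ contains no term $\varepsilon_F$.

A term $t_Ft_C$ in $\Theta$ can only come from the dependence of $a_{\pm,1}$ on
$t_F$. By (\ref{phi}),
\[
\frac{\partial a_{\pm,1}}{\partial t_F}(0)=\frac{a_{0,1}(0)}{(x_\pm-x_0)^2},
\qquad (x_\pm-x_0)^2=3c^2(1\pm\sqrt3)^2 .
\]
By (\ref{gone}), $g_{\pm,1}$ is a fixed non-zero multiple of the derivative of
$(x^2-1)(3x^2-1)$ at $x_\pm$. This derivative is $\pm4\sqrt3\,x_\pm$. The components
$U$ and $U'$ contribute equally to $\Theta$. Hence the coefficient of $t_Ft_C$ is a
non-zero multiple of
\[
\frac{g_{+,1}}{(x_--x_0)^2}+\frac{g_{-,1}}{(x_+-x_0)^2},
\qquad\text{and so of}\qquad (1+\sqrt3)^3-(1-\sqrt3)^3\neq0.
\]
It follows that $\Psi$ contains the term $\varepsilon_C$ with a non-zero
coefficient. All its other terms have order greater than $n_C$ in $q$.

In all cases, therefore, $\varepsilon_F=\varepsilon_C$ along the Teichm\"uller curve.
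By Lemma \ref{branch} the curve lies in $\cA$, and by Theorem \ref{moeller}.(a) it
is generated by an eigenform. This proves Theorem \ref{threethree}.
\epf

We combine our three theorems with \cite{McM06b}, \cite{LaMo22} and
\cite{BoFr24}.

\begin{Cor}
The primitive Teichm\"uller curves in the eight Prym loci of dimension five are the
curve of the regular decagon and the curves generated by the eigenforms in $\cA$
for real quadratic fields.
\end{Cor}

\begin{Rem}{\rm
The proofs of Lemma \ref{separating} and Proposition \ref{twoequations} apply to
every Prym locus with $k\geq1$. For $k\geq2$, however, a cusp which separates one
pair of zeros may leave other zeros on a common component. The stable form is then
no longer determined by a ratio of residues, and the torsion condition involves
roots of unity again. We have not treated these cusps.
}\end{Rem}

\begin{thebibliography}{EMMW20}

\bibitem[BHM16]{BHM16} M.~Bainbridge, P.~Habegger, M.~M\"oller,
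{\em Teichm\"uller curves in genus three and just likely intersections in
$\mathbf G_m^n\times\mathbf G_a^n$}, Publ. Math. IH\'ES 124 (2016), 1--98.

\bibitem[BaMo12]{BaMo12} M.~Bainbridge, M.~M\"oller,
{\em The Deligne--Mumford compactification of the real multiplication locus and
Teichm\"uller curves in genus 3}, Acta Math. 208 (2012), 1--92.

\bibitem[BoFr24]{BoFr24} J.~Boulanger, S.~Freedman,
{\em There are no primitive Teichm\"uller curves in ${\rm Prym}(2,2)$},
C. R. Math. Acad. Sci. Paris 362 (2024).

\bibitem[EFW18]{EFW18} A.~Eskin, S.~Filip, A.~Wright,
{\em The algebraic hull of the Kontsevich--Zorich cocycle},
Ann. of Math. 188 (2018), 281--313.

\bibitem[EMMW20]{EMMW20} A.~Eskin, C.~McMullen, R.~Mukamel, A.~Wright,
{\em Billiards, quadrilaterals and moduli spaces},
J. Amer. Math. Soc. 33 (2020), 1039--1086.

\bibitem[Fa73]{Fa73} J.~Fay, {\em Theta functions on Riemann surfaces},
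Lecture Notes in Math. 352, Springer (1973).

\bibitem[GuJu00]{GuJu00} E.~Gutkin, C.~Judge,
{\em Affine mappings of translation surfaces: geometry and arithmetic},
Duke Math. J. 103 (2000), 191--213.

\bibitem[HuNo20]{HuNo20} X.~Hu, C.~Norton,
{\em General variational formulas for Abelian differentials},
Int. Math. Res. Not. (2020).

\bibitem[LaMo22]{LaMo22} E.~Lanneau, M.~M\"oller,
{\em Non-existence and finiteness results for Teichm\"uller curves in Prym loci},
Exp. Math. 31 (2022); arXiv:1704.03210.

\bibitem[LNW17]{LNW17} E.~Lanneau, D.-M.~Nguyen, A.~Wright,
{\em Finiteness of Teichm\"uller curves in non-arithmetic rank 1 orbit closures},
Amer. J. Math. 139 (2017), 1449--1463.

\bibitem[McM06a]{McM06a} C.~McMullen,
{\em Prym varieties and Teichm\"uller curves}, Duke Math. J. 133 (2006), 569--590.

\bibitem[McM06b]{McM06b} C.~McMullen,
{\em Teichm\"uller curves in genus two: torsion divisors and ratios of sines},
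Invent. Math. 165 (2006), 651--672.

\bibitem[McM23]{McM23} C.~McMullen, {\em Billiards and Teichm\"uller curves},
Bull. Amer. Math. Soc. 60 (2023), 195--250.

\bibitem[Mo06a]{Mo06a} M.~M\"oller,
{\em Variations of Hodge structures of a Teichm\"uller curve},
J. Amer. Math. Soc. 19 (2006), 327--344.

\bibitem[Mo06b]{Mo06b} M.~M\"oller,
{\em Periodic points on Veech surfaces and the Mordell--Weil group over a
Teichm\"uller curve}, Invent. Math. 165 (2006), 633--649.

\bibitem[Mo08]{Mo08} M.~M\"oller, {\em Finiteness results for Teichm\"uller curves},
Ann. Inst. Fourier 58 (2008), 63--83.

\bibitem[Ve89]{Ve89} W.~Veech,
{\em Teichm\"uller curves in moduli space, Eisenstein series and an application to
triangular billiards}, Invent. Math. 97 (1989), 553--583.

\bibitem[Wi22]{Wi22} K.~Winsor, {\em Uniqueness of the Veech 14-gon},
arXiv:2210.09702.

\end{thebibliography}
\end{document}
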